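\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bT{\mathbb{T}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cV{\mathcal{V}}
\newcommand\Br{\mathrm{Br}}
\newcommand\one{\mathbf{1}}

\begin{document}
\title[Pointwise convergence on $\bR^n\times\bT^m$]{Sharp pointwise convergence for Schr\"odinger equation on $\bR^n\times\bT^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev threshold in Carleson's pointwise convergence problem on the waveguide $\bR\times\bT^m$ for every $m\ge2$, and on $\bR^n\times\bT^m$ for $m\ge 5n-2$. It equals $\frac{m}{m+2}$. We also lower the known sufficient exponent for all other waveguides with $m\ge2$, and for $\bR\times\bT$. The main tool is a bilinear estimate beyond the semiclassical time scale, proved by lifting periodic wave packets to Euclidean space.
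\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of main results}
Let $n,m\ge1$, $d=n+m$ and $\bT=\bR/\bZ$. This paper concerns the free Schr\"odinger equation on the waveguide $\bR^n\times\bT^m$,
\begin{equation}
\begin{cases}
2\pi i\,u_t-\Delta u=0,\\
u(x,0)=f(x).
\end{cases}
\end{equation}
Ignoring the normalization of time, we denote its solution by
\[
e^{it\Delta}f(x)=\int_{\bR^n\times\bZ^m}e(x\cdot\xi+t|\xi|^2)\widehat f(\xi)\,d\xi,\qquad e(s)=e^{2\pi is}.
\]
Carleson's problem asks for which $s$ one has
\begin{equation}\label{conv}
\lim_{t\to0}e^{it\Delta}f=f\quad\text{almost everywhere, for every }f\in H^s(\bR^n\times\bT^m).
\end{equation}
By density and symmetry, \eqref{conv} follows from the maximal estimate
\begin{equation}\label{max}
\Big\|\sup_{0<t<1}|e^{it\Delta}f|\Big\|_{L^2([0,1]^n\times\bT^m)}\lesssim\|f\|_{H^s(\bR^n\times\bT^m)}.
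\end{equation}

\begin{thm}\label{thm:main}
Suppose that $n=1$ and $m\ge2$, or that $n\ge2$ and $m\ge5n-2$. Then \eqref{conv} and \eqref{max} hold if $s>\frac m{m+2}$, and both fail if $s<\frac m{m+2}$.
\end{thm}

The threshold was previously known to lie in $[\frac d{2(d+1)},\frac d{d+2}]$, and it turns out to be neither end of this interval. On $\bR\times\bT^2$, for instance, the interval is $[\frac38,\frac35]$ and the threshold is $\frac12$.

\begin{remark}
The new part of Theorem \ref{thm:main} is the positive one. The negative part follows from the recent counterexamples on $\bT^m$ in \cite{CGZ,GT}; Appendix B contains a short proof. We do not decide the endpoint $s=\frac m{m+2}$. For the remaining pairs $(n,m)$ we have only the partial results of Theorem \ref{thm:more}.
\end{remark}

\subsection{Background, motivations and previous works}
On $\bR$, convergence holds exactly for $s\ge\frac14$, by Carleson \cite{C} and Dahlberg--Kenig \cite{DK}. On $\bR^d$ the threshold is $\frac d{2(d+1)}$, by Bourgain \cite{B16}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}.

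On $\bT^d$, Strichartz estimates give convergence for $s>\frac d{d+2}$, see \cite{MV,WZ,CLS}. Cen--Gao--Zhang \cite{CGZ} and Gottlieb Fenves--Tan \cite{GT} showed that this exponent is sharp when $d\ge2$.

The closest earlier work is that of Bhimani--Choudhary \cite{BC}. They proved that on $\bR^n\times\bT^m$ the condition $s>\frac d{d+2}$ is sufficient and $s\ge\frac d{2(d+1)}$ is necessary, and they left the range in between as an open question.

Our starting point is the paper of Deng--Di--Fan--Zhao \cite{DDFZ} on Tao's bilinear restriction estimate \cite{T03} for $\bR\times\bT$. To pass the semiclassical time scale, they write a wave as a periodic family of Euclidean wave packets, count incidences of tubes on the universal cover, and pay for the number of periods involved. They remark that some convergence result on $\bR\times\bT$ should follow from their estimate, but they do not study the threshold. We use their method rather than their theorem. For two frequency cubes whose side is the reciprocal of the length of the time interval, the cost of the periods is exactly repaid by the relative speed of the two waves, however far apart the cubes are. This is Lemma \ref{lem:bil}.

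\subsection{More results and some preliminary reductions}
\begin{thm}\label{thm:more}
Both \eqref{conv} and \eqref{max} hold in each of the following cases:
\begin{enumerate}
\item[(i)] $n\ge1$, $m\ge2$ and $s>\frac{d(d-1)}{d^2+d+n-1}$;
\item[(ii)] $n=m=1$ and $s>\frac7{18}$.
\end{enumerate}
\end{thm}

Both exponents are smaller than $\frac d{d+2}$. For $n=1$, the first one equals $\frac m{m+2}$.

Write $x=(y,z)$ and $\xi=(\eta,k)$, with $y,\eta\in\bR^n$. A wave with $|\eta|\sim A$ crosses the region $|y|\lesssim1$ in time $1/A$. This leads to a short-time problem on $\bT^d$. For a shifted lattice $\Lambda=\vartheta+\bZ^d$, put
\[
Ea(x,t)=\sum_{\xi\in\Lambda}a(\xi)e(x\cdot\xi+t|\xi|^2).
\]
The function $|Ea|$ is periodic in $x$. Given $N$ and $J\ge1$, we always write $A=J^2$. Let $\cC(J)$ be the least constant such that
\[
\int_{\bT^d}\sup_{0\le t\le1/A}|Ea(x,t)|^2\,dx\le\cC(J)\|a\|_2^2
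\]
for all $\vartheta$ and all $a$ supported in $\{|\eta|_\infty\le A,\ |k|_\infty\le N+A\}$. The same constant works for every time interval of length $1/A$. The following standard reduction is proved in Appendix A.

\begin{lemma}\label{lem:red}
If $\cC(J)\lesssim_\varepsilon N^{2s_0+\varepsilon}$ for all $\varepsilon>0$ and $1\le J\le N^{1/2}$, then \eqref{max} holds for $s>s_0$.
\end{lemma}

Fix a large integer $r$. After enlarging $N$ by a factor $O_r(1)$, we may assume that $N=K^{2r}$, where $K$ is a large power of $2$. Both theorems come from the following recursion.

\begin{prop}\label{prop:rec}
Let $J$ be a power of $K$ with $K^3\le J\le N^{1/2}$. Then
\[
\cC(J)\le C_r\,\cC(KJ)+C_rK^{C}\cG(J),
\]
where $C$ depends only on $d$, and where one may take
\begin{enumerate}
\item[(a)] $\cG(J)=N^{\frac{2m}{m+2}}J^{\frac{2(n-1)}{m+2}}$, if $m\ge2$;
\item[(b)] $\cG(J)=N^{\frac{2m}{m+2}}+(N^{2n}J^{m-n})^{\frac1{n+1}}$, if $n\ge2$ and $m\ge5n-2$;
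\item[(c)] $\cG(J)=N^{\frac23}J^{\frac13}$, if $n=m=1$.
\end{enumerate}
\end{prop}

\subsection{Structure of the article}
Section \ref{sec:over} lists the Euclidean theorems that we use and outlines the argument. Section \ref{sec:proof} proves Proposition \ref{prop:rec} and deduces the positive results. The two appendices treat the localization in time and the sharpness.

\subsection{Notations}
Constants in $\lesssim$ and $O(\cdot)$ may depend on $d$ and $r$. We write $X\lessapprox Y$ for $X\lesssim K^CY$ with $C=C(d)$. The distance from $x$ to $\bZ^d$ is $\|x\|$. Space-time points are $w=(x,t)$. Integrals and norms are taken over $\bT^d\times\bR$ unless stated otherwise, and convolutions over $\bR^{d+1}$. The spectrum of a function is the support of its space-time Fourier transform, in the variables $(\xi,\omega)$. Throughout,
\[
p=2+\frac4m .
\]

A \emph{cube} is a dyadic cube $\sigma\subset\bR^d$ whose side $B$ is a power of $K$ in $[J,N]$. Its center is $\xi_\sigma$, and its \emph{children} are its subcubes of side $B/K$. We reserve $\theta$ for cubes of side $J$ and $\tau$ for cubes of side $A$. A function is \emph{adapted} to $\sigma$ if its spectrum lies in
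\[
\{|\xi-\xi_\sigma|_\infty\le B,\ |\omega-|\xi|^2|\le B^2\}.
\]
For $h=(x,t)$, let $|h|_\sigma=B|x+2t\xi_\sigma|+B^2|t|$ and $\langle h\rangle_\sigma=1+K^{-2}|h|_\sigma$. Let $\Omega_\sigma$ be the multiple of $\langle h\rangle_\sigma^{-L}$ with integral one on $\bR^{d+1}$, where $L=L(d,r)$ is large. If $\sigma'\subset\sigma$ has side $B'$, then $|h|_{\sigma'}\lesssim(B'/B)|h|_\sigma$. For $G\ge0$, $\sigma'\subseteq\sigma$ and $F$ adapted to $\sigma$, we have the usual inequalities
\begin{equation}\label{wt}
\Omega_\sigma*G(w+h)\le\langle h\rangle_\sigma^L\,\Omega_\sigma*G(w),\qquad
\Omega_{\sigma'}*\Omega_\sigma\lesssim\Omega_{\sigma'},\qquad
|F|^2\lessapprox\Omega_\sigma*|F|^2 .
\end{equation}
If the time frequencies of $F$ lie in an interval of length $R$, Bernstein's inequality gives
\begin{equation}\label{bern}
\int_{\bT^d}\sup_t|F|^2\,dx\lesssim R^{2/q}\|F\|_q^2,\qquad q\ge2 .
\end{equation}

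\section{An overview}\label{sec:over}
\subsection{A recall of estimates on Euclidean space}
We use three known results.

\textbf{Maximal estimates.} Let $1\le A\le N$. Let $U$ be a free solution on $\bR^d$ with frequencies $O(N)$, and let $\mathbf B$ be a ball of radius $O(N/A)$. After rescaling, the main estimates of \cite{DZ} and \cite{DGL} read
\begin{align}
\Big\|\sup_{|t|\le2/A}|U|\Big\|_{L^2(\mathbf B)}&\lesssim_\varepsilon N^\varepsilon(N^2/A)^{\frac d{2(d+1)}}\|U(0)\|_2,\label{DZ}\\
\Big\|\sup_{|t|\le2/A}|U|\Big\|_{L^3(\mathbf B)}&\lesssim_\varepsilon N^{\frac13+\varepsilon}\|U(0)\|_2\qquad(d=2).\label{DGL}
\end{align}

\textbf{Decoupling} \cite{BD}. Let $\xi_l\in\bR^i$ lie in a ball of radius $RB$, with $O(1)$ of them in any ball of radius $B$. If $F_l$ has spectrum in $\{|\xi-\xi_l|\lesssim B,\ |\omega-|\xi|^2|\lesssim B^2\}$, then
\begin{equation}\label{dec}
\Big\|\sum_lF_l\Big\|_q^2\lesssim_\varepsilon R^\varepsilon\sum_l\|F_l\|_q^2,\qquad2\le q\le2+\frac4i ,
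\end{equation}
on $\bR^{i+1}$, and hence also on $\bT^i\times\bR$. We also need its standard local and cylindrical form, as used in \cite{BD,DZ}. Let $\sigma$ have side $B$, and let $F_{\sigma'}$ be adapted to children $\sigma'$ of $\sigma$ which lie within $O(B/K)$ of an affine $i$-plane, $1\le i\le d$. Then, for the same $q$ and at every point,
\begin{equation}\label{locdec}
\Big(\Omega_\sigma*\Big|\sum_{\sigma'}F_{\sigma'}\Big|^q\Big)^{2/q}\lesssim_\varepsilon K^\varepsilon\sum_{\sigma'}(\Omega_\sigma*|F_{\sigma'}|^q)^{2/q}.
\end{equation}

\textbf{Multilinear Kakeya} (\cite{BCT,G}; this form is in \cite{CV}). Let $1\le j\le d$, and let $\mathcal T_0,\dots,\mathcal T_j$ be families of tubes of radius $\delta$ in $\bR^{d+1}$. Suppose that their unit directions always satisfy $|v_0\wedge\dots\wedge v_j|\ge\upsilon$. Then, for $a_T\ge0$,
\begin{equation}\label{kak}
\int_{\bR^{d+1}}\prod_{i=0}^j\Big(\sum_{T\in\mathcal T_i}a_T\one_T\Big)^{1/j}\lesssim\upsilon^{-1/j}\delta^{d+1}\prod_{i=0}^j\Big(\sum_{T\in\mathcal T_i}a_T\Big)^{1/j}.
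\end{equation}

\subsection{Overview of the proof}
By \eqref{bern}, the exponent $\frac m{m+2}$ would follow from an $L^p$ Strichartz estimate with an $N^\varepsilon$ loss. That estimate is false: one normalized wave packet has $\int|u|^p\sim J^{2n/m}$ over a time interval of length $1/A$. We remove the parts responsible for this loss in three steps.

\textbf{Step 1.} We assign each packet to $O(1)$ short time intervals, in the manner of Wolff \cite{W} and Tao \cite{T01,T03}. On each interval, the assigned packets produce the term $\cC(KJ)$. The other packets obey a bilinear estimate with a gain of $1/J$, which we prove on the universal cover.

\textbf{Step 2.} We split the remaining wave into a narrow part and broad parts, following Bourgain--Guth \cite{BG}. The splitting goes from fine to coarse scales with smooth cutoffs, like the pruning of Guth--Maldague--Wang \cite{GMW}. It preserves Fourier supports, so the broad parts can still be decoupled in the $m$ periodic directions.

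\textbf{Step 3.} For $n=1$, the bilinear gain cancels the loss $J^{2/m}$ in the broad parts. The narrow part has a better maximal estimate for a simpler reason. For $n\ge2$ we need more transversality, and we combine \eqref{kak} on the cover with refined decoupling, as Du--Guth--Li--Zhang \cite{DGLZ} do with refined Strichartz estimates in $\bR^d$.

\section{Proof of main results}\label{sec:proof}
Until Subsection \ref{ss:end}, $J$ is as in Proposition \ref{prop:rec} and $a$ is as in the definition of $\cC(J)$.

\subsection{Wave packet decomposition and short times}
A \emph{packet} is a pair $P=(\theta,x_P)$ with $x_P\in(3J)^{-1}\bZ^d\cap[0,1)^d$. We put $\xi_P=\xi_\theta$, and write $P\in\sigma$ if $\theta\subseteq\sigma$. Fix $\psi\in C_c^\infty((-1,1)^d)$ equal to $1$ on $[-\frac12,\frac12]^d$, and set
\[
a_P(\xi)=J^{-d/2}\psi\Big(\frac{\xi-\xi_P}J\Big)e(-x_P\cdot\xi),\qquad\phi_P=Ea_P .
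\]
Expand $a\one_\theta$ in a discrete Fourier series on the $(3J)^d$ points of $\Lambda\cap3\theta$. This gives
\[
a=\sum_Pc_Pa_P,\qquad\sum_P|c_P|^2\lesssim\|a\|_2^2 ,
\]
where only the $O(N^d)$ packets whose cubes meet the support of $a$ occur. Conversely, $\|\sum c'_Pa_P\|_2^2\lesssim\sum|c'_P|^2$ for any coefficients. Put $M_\sigma=\sum_{P\in\sigma}|c_P|^2$.

Let $\tilde\phi_P$ be the Euclidean solution whose datum has Fourier transform $a_P$. As in \cite{DDFZ}, Poisson summation and integration by parts give, for every $L'$,
\begin{equation}\label{lift}
\phi_P(x,t)=\sum_{\nu\in\bZ^d}e(-\vartheta\cdot\nu)\tilde\phi_P(x+\nu,t),\qquad
|\tilde\phi_P|\lesssim_{L'}\frac{J^{d/2}(1+A|t|)^{L'}}{(1+J|x-x_P+2t\xi_P|)^{L'}} .
\end{equation}

\begin{lemma}\label{lem:base}
We have $\cC(J)\lessapprox(N/J)^{\frac{2d}{d+1}}$. If $n=m=1$, then also $\cC(J)\lessapprox NJ^{-2/3}$.
\end{lemma}

\begin{proof}
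Let $\ell=\lceil N/A\rceil$. On $[0,1]^n\times[0,\ell]^m\times[0,1/A]$, only $O(\ell^m)$ values of $\nu$ matter in \eqref{lift}. Thus $Ea$ agrees there, up to $O(N^{-10d}\|a\|_2)$, with a Euclidean solution of $L^2$ norm $O(\ell^{m/2}\|a\|_2)$. This region contains $\ell^m$ periods of $|Ea|$, so \eqref{DZ} gives the first bound. In the same way, \eqref{DGL} gives
\[
\Big\|\sup_{0\le t\le 1/A}|Ea|\Big\|_{L^3(\bT^2)}\lessapprox N^{1/3}\ell^{1/2-1/3}\|a\|_2 ,
\]
which implies the second.
\end{proof}

\subsection{Periodic tubes and the bilinear estimate}
Divide $[0,1/A]$ into $K^2$ intervals $I$ of length $(KJ)^{-2}$. Let $\beta_I$ be the convolution of $\one_{2I}$ with $K^3A\varphi(K^3A\,\cdot)$, where $\varphi\ge0$ is a Schwartz function with integral one and spectrum in $[-1,1]$. Then $\beta_I\ge\frac12$ on $I$. Define the periodic tubes
\[
T_P=\{(x,t)\in\bT^d\times[-2/A,2/A]:\ \|x-x_P+2t\xi_P\|\le K/J\}.
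\]
Suppose that $h=0$, or that $|h|_\sigma\le K^3$ for some cube $\sigma\ni P$ of side at least $KA$. Translation by $h$ moves the axis of $T_P$ by $O(1/J)$ and time by at most $|I|/K$. So \eqref{lift} gives
\begin{equation}\label{env}
|(\beta_I\phi_P)(w+h)|\lesssim J^{d/2}\one_{T_P}(w)\one_{3I}(t)+N^{-100d}(1+|t|)^{-2}.
\end{equation}
The last term is negligible wherever we use \eqref{env}, and we omit it.

We need the following fact.
\begin{equation}\label{two}
\text{\parbox{0.82\textwidth}{Two points whose times differ by at least $|I|$ lie together in $\lessapprox1$ of the tubes $T_P$ with $P\in\tau$.}}
\end{equation}
Indeed, such a tube satisfies $2(t_1-t_0)\xi_P\in x_0-x_1+\nu+O(K/J)$ for some $\nu\in\bZ^d$. As $\xi_P$ ranges over $\tau$, the left side moves by $O(1)$, so there are $O(1)$ choices of $\nu$. Each determines $\xi_P$ up to $O(K^3J)$, and given $\xi_P$ there are $O(K^d)$ choices of $x_P$.

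Call $\tau,\tau'$ \emph{separated} if their distance is at least $100dA$.

\begin{lemma}\label{lem:bil}
There is a relation $P\sim I$, with each packet related to $O(1)$ intervals, that has the following properties. Fix $I$ and put
\[
F_\sigma=\beta_I\sum_{P\in\sigma,\ P\not\sim I}c_P\phi_P .
\]
Then
\begin{equation}\label{sup}
\|F_\tau\|_2^2\lesssim J^{-2}M_\tau,\qquad\|F_\tau\|_\infty^2\lessapprox J^dM_\tau .
\end{equation}
Moreover, if $\sigma$ has side at least $KA$ and $|h|_\sigma\le K^3$, then
\begin{equation}\label{bil}
\sum_{\substack{\tau,\tau'\subset\sigma\\ \mathrm{separated}}}\int|F_\tau(w)|^2|F_{\tau'}(w+h)|^2\,dw\lessapprox J^{d-3}M_\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}
The $L^2$ bound holds for any relation, by conservation of mass. We construct one relation for each of the other two bounds and take their union. Both arguments remain valid when further packets are removed from $F_\sigma$.

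\emph{The pointwise bound.} This is Bourgain's bush argument \cite{B91}. The packets $P\in\tau$ with $|c_P|\le N^{-d}M_\tau^{1/2}$ have $\sum|c_P|\lesssim M_\tau^{1/2}$. Sort the others into $O(\log N)$ classes by the dyadic size of $|c_P|$.

Consider a class of $W$ packets, so that $|c_P|\lesssim(M_\tau/W)^{1/2}$. As long as some point $(x_0,t_0)$ lies in at least $W^{1/2}$ of the remaining tubes, remove those tubes and relate them to the intervals $I$ with $t_0\in5I$. At most $W^{1/2}$ such bushes are removed. A point with time in $3I$ lies in fewer than $W^{1/2}$ of the leftover tubes. By \eqref{two}, it lies in $\lessapprox1$ tubes of each bush not related to $I$. Hence $\sum|c_P|\lessapprox M_\tau^{1/2}$, where the sum is over unrelated tubes through that point. Now use \eqref{env}.

\emph{The second relation.} Partition the unit sphere into $O(1)$ sets $\Gamma$ of diameter at most $\frac1{10}$. Given $\tau\subset\sigma$ and $\Gamma$, consider the cubes $\tau'\subset\sigma$ which are separated from $\tau$ and for which $\xi_{\tau'}-\xi_\tau$ has direction in $\Gamma$. Let $\cQ$ be the set of packets in these cubes. The vectors $\xi_Q-\xi_P$, with $P\in\tau$ and $Q\in\cQ$, make angles at most $\pi/3$ with one another. For $P\in\tau$, put
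\[
\alpha_P=\sum_{Q\in\cQ}|c_Q|^2|T_P\cap T_Q|,\qquad
\alpha'_P=\sum_{Q\in\cQ}|c_Q|^2|T_P\cap T_Q\cap\{t\notin5I\}|.
\]
These weights are borrowed from Tao \cite{T01}. Declare $P\sim I$ if $\alpha'_P<\alpha_P/2$ for some $\sigma$ and $\Gamma$. For fixed $P,\sigma,\Gamma$, the intervals $5I$ with this property meet one another, so there are $O(1)$ of them. Each $P$ has $O(1)$ pairs $(\sigma,\Gamma)$.

\emph{An incidence estimate.} Fix $P_1\in\tau$, $Q_2\in\cQ$ and $(x_0,t_0)$ with $t_0\in3I$. Let $\mathbf e$ be the unit vector in the direction of $\xi_{P_1}-\xi_{Q_2}$. Let $\mathcal F$ be the set of $P\in\tau$ such that $(x_0,t_0)\in T_P$ and $|(\xi_P-\xi_{P_1})\cdot\mathbf e|\lesssim J$. We claim that
\begin{equation}\label{fan}
\sum_{P\in\mathcal F}\alpha'_P\lessapprox J^{-d-3}M_\sigma .
\end{equation}
Fix $Q\in\cQ$. If $T_Q$ meets a tube of $\mathcal F$ at time $t$, then, on the universal cover,
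\[
x_Q-2t\xi_Q-x_0+2(t-t_0)\xi_{P_1}\in\bZ^d+\Pi,\qquad
\Pi=\{v:\ |v|\lesssim1,\ |v\cdot\mathbf e|\lesssim K/J\}.
\]
The left side moves along a line with speed $S=2|\xi_{P_1}-\xi_Q|\ge A$, at angle at most $\pi/3$ to $\mathbf e$. During $[-2/A,2/A]$ it meets $O(S/A)$ integer translates of $\Pi$, and it spends time $O(K/(JS))$ in each. The speed cancels, and the set of such times has measure $\lessapprox J^{-3}$. The cross-sections of $T_Q$ have measure $\lessapprox J^{-d}$. By \eqref{two}, the tubes of $\mathcal F$ have overlap $\lessapprox1$ at times outside $5I$. Therefore
\[
\sum_{P\in\mathcal F}|T_P\cap T_Q\cap\{t\notin5I\}|\lessapprox J^{-d-3}.
\]
Multiplying by $|c_Q|^2$ and summing gives \eqref{fan}.

\emph{The bilinear bound.} Let $\Sigma$ be the contribution of a fixed $\tau$ and $\Gamma$ to \eqref{bil}. Expand it as a sum over $P_1,P_2\in\tau$ and $Q_1,Q_2\in\cQ$, where the index $2$ marks the conjugated factors. A term vanishes unless there are frequencies $\zeta_i=\xi_{P_i}+O(J)$ and $\zeta_i'=\xi_{Q_i}+O(J)$ with $\zeta_1+\zeta_1'=\zeta_2+\zeta_2'$ and
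\[
2(\zeta_1-\zeta_2)\cdot(\zeta_1-\zeta_2')=|\zeta_1|^2+|\zeta_1'|^2-|\zeta_2|^2-|\zeta_2'|^2=O(K^3A).
\]
Since $K^3\le J$, the nonzero terms satisfy
\begin{equation}\label{res}
\xi_{Q_1}=\xi_{P_2}+\xi_{Q_2}-\xi_{P_1}+O(J),\qquad|(\xi_{P_2}-\xi_{P_1})\cdot\mathbf e|\lesssim J,
\end{equation}
with $\mathbf e$ as above. The set of nonzero terms is symmetric in the indices $1$ and $2$.

Apply \eqref{env} to these terms. We may assume $\alpha_{P_1},\alpha_{P_2}>0$, since otherwise the resulting bound is zero. As $P_i\not\sim I$, we have $\alpha_{P_i}\le2\alpha'_{P_i}$, and so
\[
|c_{P_1}c_{P_2}c_{Q_1}c_{Q_2}|\le|c_{P_1}c_{Q_2}|^2\frac{\alpha'_{P_2}}{\alpha_{P_1}}+|c_{P_2}c_{Q_1}|^2\frac{\alpha'_{P_1}}{\alpha_{P_2}} .
\]
By symmetry it is enough to keep the first term. Given $P_1,P_2,Q_2$ and a point $w$, condition \eqref{res} leaves $\lessapprox1$ packets $Q_1$ with $w\in T_{Q_1}$. It also places $P_2$ in the set $\mathcal F$ associated with $P_1,Q_2,w$. Hence, by \eqref{fan} and the definition of $\alpha_{P_1}$,
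\[
\Sigma\lessapprox J^{2d}\sum_{P_1\in\tau}\frac{|c_{P_1}|^2}{\alpha_{P_1}}\sum_{Q_2\in\cQ}|c_{Q_2}|^2\int_{T_{P_1}\cap T_{Q_2}}\one_{3I}(t)\sum_{P_2\in\mathcal F}\alpha'_{P_2}\,dw\lessapprox J^{d-3}M_\tau M_\sigma .
\]
Summing over $\tau$ and $\Gamma$ proves \eqref{bil}.
\end{proof}

Put $a_I=\sum_{P\sim I}c_Pa_P$. Then $\sum_I\|a_I\|_2^2\lesssim\|a\|_2^2$. Since $A+2J\le K^2A$, each $a_I$ satisfies the support condition for $\cC(KJ)$. Thus
\[
\sum_I\int_{\bT^d}\sup_{t\in I}|Ea_I|^2\,dx\lesssim\cC(KJ)\|a\|_2^2 .
\]
There are $K^2$ intervals and $O(1)$ relevant cubes of side $N$. So Proposition \ref{prop:rec} will follow once we show, for a fixed $I$ and a fixed cube $\sigma_*$ of side $N$, that
\begin{equation}\label{goal}
\int_{\bT^d}\sup_t|F_{\sigma_*}|^2\,dx\lessapprox\cG(J)M_{\sigma_*}.
\end{equation}

\subsection{Narrow and broad parts}
Fix an integer $1\le j\le d$. Call children $\sigma_0,\dots,\sigma_j$ of a cube of side $B$ \emph{transversal} if, for all $\xi_i\in\sigma_i$, the matrix with columns $\xi_1-\xi_0,\dots,\xi_j-\xi_0$ has least singular value at least $100dB/K$.

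A family of children with no transversal tuple lies within $O(B/K)$ of an affine $(j-1)$-plane. To see this, choose $j+1$ centers in turn, each as far as possible from the affine span of the previous ones. The least singular value of the resulting matrix is comparable to the last of these distances, and it changes by $O(B/K)$ when the points move within their cubes.

We define functions $D_\sigma$ recursively. Put $D_\sigma=F_\sigma$ if $\sigma$ has side at most $A$. For $\sigma$ of side $B>A$, let
\[
\Br_\sigma=\max_{\sigma_0,\dots,\sigma_j\ \mathrm{transversal}}\ \min_{0\le i\le j}\ \Omega_\sigma*|D_{\sigma_i}|^2 .
\]
Let $\cV(w)$ be the set of children $\sigma'$ with $\Omega_\sigma*|D_{\sigma'}|^2(w)>\Br_\sigma(w)$. This set contains no transversal tuple. Take a Schwartz function $\chi\ge0$ with spectrum in the unit ball, and let $\chi_\sigma$ be the multiple of $\chi(K^{-2}B(x+2t\xi_\sigma),K^{-2}B^2t)$ with integral one. Set
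\begin{equation}\label{D}
D_\sigma(w)=\int_{\bR^{d+1}}\chi_\sigma(w-w')\sum_{\sigma'\in\cV(w')}D_{\sigma'}(w)\,dw',\qquad
b_\sigma=\sum_{\sigma'\text{ child of }\sigma}D_{\sigma'}-D_\sigma .
\end{equation}

In \eqref{D}, each $D_{\sigma'}$ is multiplied by a periodic function with values in $[0,1]$ and spectrum in $\{|\xi|\le B/K^2,\ |\omega-2\xi\cdot\xi_\sigma|\le B^2/K^2\}$. Also, $F_\sigma$ is adapted to $\sigma$ when its side is at least $K^2J$. By induction, $D_\sigma$ and $b_\sigma$ are adapted to $\sigma$ for $B>A$. The definitions telescope:
\[
F_{\sigma_*}=D_{\sigma_*}+\sum_{\sigma\subseteq\sigma_*,\ \mathrm{side}(\sigma)>A}b_\sigma .
\]
If $\sigma'\notin\cV(w')$, then \eqref{wt} gives $|D_{\sigma'}(w)|^2\lessapprox\langle w-w'\rangle_\sigma^{2L}\Br_\sigma(w)$. Hence
\begin{equation}\label{bBr}
|b_\sigma|^2\lessapprox\Br_\sigma .
\end{equation}

A cube of side $B>A$ that contains packets lies in $\{|\eta|\lesssim B\}$. So, for fixed $y$, the function $b_\sigma$ has $(z,t)$-spectrum within $O(B^2)$ of the paraboloid $\omega=|k|^2$. For each of the $O(1)$ values of $B$, apply \eqref{dec} with $i=m$ and then Minkowski's inequality in $y$. Together with \eqref{bern} and \eqref{bBr}, this yields
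\begin{equation}\label{split}
\int_{\bT^d}\sup_t|F_{\sigma_*}|^2\,dx\lessapprox\int_{\bT^d}\sup_t|D_{\sigma_*}|^2\,dx+N^{\frac{2m}{m+2}}\sum_{\sigma\subseteq\sigma_*,\ \mathrm{side}(\sigma)>A}\|\Br_\sigma\|_{p/2}.
\end{equation}
Note that $\sum_\sigma M_\sigma\lesssim M_{\sigma_*}$.

\subsection{The bilinear case}
We prove \eqref{goal} in cases (a) and (c). Take $j=1$. Then $\cV(w)$ has $O(1)$ elements. As there are $O(1)$ generations,
\begin{equation}\label{Dmax}
|D_\sigma|\lesssim\max_{\tau\subseteq\sigma}|F_\tau| .
\end{equation}
Cubes $\tau,\tau'$ that lie in two transversal children are separated. Therefore
\[
\Br_\sigma\lesssim\sum_{\tau\subset\sigma}\Omega_\sigma*|F_\tau|^2,\qquad
\Br_\sigma^2\lesssim\sum_{\substack{\tau,\tau'\subset\sigma\\ \mathrm{separated}}}(\Omega_\sigma*|F_\tau|^2)(\Omega_\sigma*|F_{\tau'}|^2).
\]
The integral of the last sum is the average of the left side of \eqref{bil} against $\Omega_\sigma*\Omega_\sigma(h)$. The region $|h|_\sigma>K^3$ has weight $O(K^{d+1-L})$, which is negligible. So Lemma \ref{lem:bil} gives
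\begin{equation}\label{three}
\|\Br_\sigma\|_1\lesssim J^{-2}M_\sigma,\qquad
\|\Br_\sigma\|_2^2\lessapprox J^{d-3}M_\sigma^2,\qquad
\|\Br_\sigma\|_\infty\lessapprox J^dM_\sigma .
\end{equation}

\emph{Case (a).} Here $1<p/2\le2$, and H\"older's inequality gives
\[
\int\Br_\sigma^{p/2}\lessapprox(J^{-2})^{1-\frac2m}(J^{d-3})^{\frac2m}M_\sigma^{p/2}=J^{\frac{2(n-1)}m}M_\sigma^{p/2}.
\]
Thus the last term of \eqref{split} is $\lessapprox\cG(J)M_{\sigma_*}$. The time frequencies of $F_\tau$ lie in an interval of length $O(NA)$. By \eqref{Dmax}, \eqref{bern} and \eqref{sup},
\[
\int_{\bT^d}\sup_t|D_{\sigma_*}|^2\,dx\lesssim NA\sum_\tau\|F_\tau\|_2^2\lesssim NM_{\sigma_*}.
\]
Since $N\le N^{2m/(m+2)}$ for $m\ge2$, this proves \eqref{goal}.

\emph{Case (c).} Here $p=6$ and $d=2$. The last two bounds in \eqref{three} give $\|\Br_\sigma\|_3\lessapprox J^{1/3}M_\sigma$. For the narrow part, let $U=\sum_{P\in\tau,\,P\not\sim I}c_P\tilde\phi_P$. At each time $|t|\le2/A$, this wave is negligible outside a ball of radius $O(1)$. So, up to negligible errors,
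\[
|F_\tau(x,t)|^3\lesssim\one_{3I}(t)\sum_{|\nu|\lesssim N/A}|U(x+\nu,t)|^3 .
\]
By \eqref{DGL}, $\|\sup_t|F_\tau|\|_{L^3(\bT^2)}^2\lessapprox N^{2/3}M_\tau$. Now \eqref{Dmax} and \eqref{split} give \eqref{goal}.

\subsection{The multilinear case}
We turn to case (b), and take $j=2n+1$. The conditions $n\ge2$ and $m\ge5n-2$ imply
\begin{equation}\label{num}
n(d+2j)\le jm,\qquad(j-1)(d+2j)\le md,\qquad2nm\le d(m-2n).
\end{equation}
Indeed, the first two say that $(n+1)m\ge n(5n+2)$ and $m(m-n)\ge2n(5n+2)$. It suffices to check them at $m=5n-2$, where they become $n\ge2$ and $(n-2)(5n-1)\ge0$. The third holds because $m\ge4n$.

For $P=(\theta,x_P)$, let $\Omega_P(x,t)=\sum_{\nu\in\bZ^d}\Omega_\theta(x-x_P+\nu,t)$, and put
\[
g_\sigma=J^{-d-2}\sum_{P\in\sigma}|c_P|^2\Omega_P .
\]
This function measures the mass of the tubes through a point. We have $g_\sigma\lesssim M_\sigma$, and $g_\sigma$ changes by a bounded factor when $x$ moves by $O(1/J)$. By \eqref{wt}, $\Omega_\sigma*g_{\sigma'}\lesssim g_{\sigma'}$ for $\sigma'\subseteq\sigma$.

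By \eqref{lift}, $|\beta_I\phi_P|\lessapprox J^{-d/2-2}\Omega_P$ and $\sum_{P\in\theta}|\beta_I\phi_P|\lesssim J^{d/2}$. With $q_0=2+\frac4d$, H\"older's inequality gives
\begin{equation}\label{Fth}
|F_\theta|^2\lessapprox J^dg_\theta,\qquad|F_\theta|^{q_0}\lessapprox\sum_{P\in\theta}|c_P|^{q_0}\Omega_P .
\end{equation}

The next lemma is a version of refined decoupling \cite{GIOW}, in a weighted form close to \cite{CIW}. We include the proof because $D_\sigma$ is not a free solution.

\begin{lemma}\label{lem:ref}
Let $q_0\le q\le2+\frac4{j-1}$. Let $\sigma$ have side at least $A$, with $M_\sigma\le1$. If $\mu\ge0$ is integrable on $\bT^d\times\bR$ and $\int g_\sigma\mu\lesssim\rho\int\mu$, then
\[
\int\mu^{1-2/q}|D_\sigma|^2\lessapprox J^d\big(J^{-d-2}\rho^{2/d}\big)^{2/q}\Big(\int\mu\Big)^{1-2/q}.
\]
\end{lemma}

\begin{proof}
For any cube $\sigma$, put
\[
R_q(\sigma)=\int(\Omega_\sigma*\mu)^{1-2/q}(\Omega_\sigma*|D_\sigma|^q)^{2/q}.
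\]
By H\"older's inequality, an integral $\int G_1^{1-2/q}G_2^{2/q}$ does not decrease when $G_1$ and $G_2$ are both convolved with the same probability density. In particular, the left side in the lemma is at most $R_q(\sigma)$.

Let $\sigma$ have side greater than $A$. Apply Jensen's inequality in \eqref{D}, and use $\Omega_\sigma(w_0-w)\chi_\sigma(w-w')\lesssim\Omega_\sigma(w_0-w')\Omega_\sigma(w'-w)$. We get
\[
\Omega_\sigma*|D_\sigma|^q(w_0)\lesssim\int_{\bR^{d+1}}\Omega_\sigma(w_0-w')\Big(\Omega_\sigma*\Big|\sum_{\sigma'\in\cV(w')}D_{\sigma'}\Big|^q\Big)(w')\,dw'.
\]
Now \eqref{locdec} with $i=j-1$, Minkowski's inequality and \eqref{wt} give
\[
(\Omega_\sigma*|D_\sigma|^q)^{2/q}\lesssim K^{1/r}\sum_{\sigma'\text{ child of }\sigma}(\Omega_\sigma*|D_{\sigma'}|^q)^{2/q}.
\]
Insert this in $R_q(\sigma)$, and convolve both factors of each term with $\Omega_{\sigma'}$. By \eqref{wt}, $R_q(\sigma)\lesssim K^{1/r}\sum_{\sigma'}R_q(\sigma')$. There are at most $2r$ generations, so $R_q(\sigma)\lessapprox\sum_{\tau\subseteq\sigma}R_q(\tau)$.

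Below the scale $A$ we argue in the same way with the exponent $q_0$. We use \eqref{locdec} with $i=d$, and the triangle inequality for the last two generations. This gives $R_{q_0}(\tau)\lessapprox\sum_{\theta\subset\tau}R_{q_0}(\theta)$.

Let $\kappa=1-2/q_0=\frac2{d+2}<\frac12$. By \eqref{wt}, $\Omega_\theta*\mu((x_P,0)+h)\le\langle h\rangle_\theta^L\int\Omega_P\mu$. Hence, by \eqref{Fth},
\[
R_{q_0}(\theta)\lessapprox\sum_{P\in\theta}|c_P|^2\int(\Omega_\theta*\mu)^\kappa\Omega_P^{1-\kappa}
\lessapprox\sum_{P\in\theta}|c_P|^2\Big(J^{-d-2}\int\Omega_P\mu\Big)^\kappa .
\]
Since $M_\sigma\le1$, H\"older's inequality gives $\sum_\tau R_{q_0}(\tau)\lessapprox(\int g_\sigma\mu)^\kappa\lesssim(\rho\int\mu)^\kappa$.

Finally, let $\lambda=q_0/q$. Use $|F_\tau|^q\le\|F_\tau\|_\infty^{q-q_0}|F_\tau|^{q_0}$, H\"older's inequality and \eqref{sup}:
\[
\sum_\tau R_q(\tau)\le\Big(\sum_\tau\|F_\tau\|_\infty^2\int\mu\Big)^{1-\lambda}\Big(\sum_\tau R_{q_0}(\tau)\Big)^\lambda
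\lessapprox J^{d(1-\lambda)}\rho^{\kappa\lambda}\Big(\int\mu\Big)^{1-2/q}.
\]
This is the claimed bound.
\end{proof}

\begin{lemma}\label{lem:broad}
In case (b), $\|\Br_\sigma\|_{p/2}\lessapprox M_\sigma$ for every cube $\sigma$ of side $B>A$.
\end{lemma}

\begin{proof}
Normalize $M_\sigma=1$, and fix one of the $\lessapprox1$ transversal tuples. Write
\[
H_i=\Omega_\sigma*|D_{\sigma_i}|^2,\qquad H=\min_iH_i,\qquad g=\min_ig_{\sigma_i}.
\]
We must show that $\int H^{p/2}\lessapprox1$.

\emph{Incidences on the cover.} We claim that
\begin{equation}\label{gk}
\int g^{1+1/j}\lessapprox J^{-d-3}.
\end{equation}
We have
\[
J^{-d-2}\Omega_P\lesssim\Big(1+\frac{A|t|}{K^2}\Big)^{-L/2}\sum_{\nu\in\bZ^d}\Big(1+\frac{|\nu|}{K^2}\Big)^{-L/2}\one_{\{\|x-x_P-\nu/J+2t\xi_P\|\le d/J\}} .
\]
On a time interval of length $1/B$, use the coordinates $(x+2t\xi_\sigma,Bt)$. The domain becomes a unit cube, and each periodic tube has $O(1)$ lifts that meet it. Their directions are $(2(\xi_\sigma-\xi_P)/B,1)$, so \eqref{kak} applies with $\upsilon\gtrsim K^{-j}$ and $\delta\sim1/J$. The interval therefore contributes $\lessapprox B^{-1}J^{-d-1}$ to $\int\prod_ig_{\sigma_i}^{1/j}$, times the decaying factor in $t$. These factors sum to $\lessapprox B/A$ over all intervals. This proves \eqref{gk}.

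\emph{Local orthogonality.} Fix $(x_0,t)$. Let $W(x)=J^d|\varphi_0(J(x-x_0))|^2$, where $\varphi_0$ is a Schwartz function with spectrum in the unit ball and $|\varphi_0|\ge1$ on $[-1,1]^d$. The contributions of the different children in \eqref{D} have boundedly overlapping spatial spectra, even after enlargement by $J$, and the cutoffs are bounded by $1$. Use Plancherel's theorem in each generation, and then \eqref{Fth}:
\[
\int_{\bR^d}W|D_{\sigma_i}(x,t)|^2dx\lesssim\sum_{\theta\subset\sigma_i}\int_{\bR^d}W|F_\theta(x,t)|^2dx\lessapprox J^dg_{\sigma_i}(x_0,t).
\]
Convolving with $\Omega_\sigma$, we obtain
\begin{equation}\label{orth}
J^d\int_{|x-x_0|_\infty\le1/J}H_i(x,t)\,dx\lessapprox J^dg_{\sigma_i}(x_0,t).
\end{equation}

\emph{Level sets.} Let $X=\{H>\gamma J^d\}$ and $\rho>0$. For a dyadic $\rho'$, cover each time slice of $\{g\sim\rho'\}$ by grid cubes of side $1/J$. On each cube, apply \eqref{orth} with an index $i$ such that $g_{\sigma_i}\sim\rho'$ there. With \eqref{gk}, this gives
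\[
\gamma\,|X\cap\{g\sim\rho'\}|\lessapprox\rho'\,|\{g\gtrsim\rho'\}|\lessapprox J^{-d-3}\rho'^{-1/j}.
\]
We sum this over $\rho'\gtrsim\rho$.

The rest of $X$ is covered by the sets $X_i=X\cap\{g_{\sigma_i}\le\rho\}$. Let $\mu=\Omega_\sigma*\one_{X_i}$. Then $\mu\le1$, $\int\mu=|X_i|$ and $\int g_{\sigma_i}\mu\lesssim\rho|X_i|$. Choose
\[
q=2+\frac{4(d+2j)}{md}.
\]
By \eqref{num}, this exponent is allowed in Lemma \ref{lem:ref}. Since $\gamma J^d|X_i|\le\int\mu|D_{\sigma_i}|^2\le\int\mu^{1-2/q}|D_{\sigma_i}|^2$, that lemma gives $|X_i|\lessapprox\gamma^{-q/2}J^{-d-2}\rho^{2/d}$. Altogether,
\[
|X|\lessapprox J^{-d-2}\big(\gamma^{-q/2}\rho^{2/d}+\gamma^{-1}J^{-1}\rho^{-1/j}\big).
\]
Choose $\rho$ to make the two terms equal. Our $q$ satisfies $\frac{dq/2+2j}{d+2j}=\frac p2$, so
\[
(\gamma J^d)^{p/2}|X|\lessapprox J^{\frac{dp}2-d-2-\frac{2j}{d+2j}}=J^{\frac{2n}m-\frac{2j}{d+2j}}\le1,
\]
again by \eqref{num}. We have $H\lesssim N^{C}$, and $\int H\lessapprox1$ by \eqref{orth}. Summing over the $O(\log N)$ dyadic levels above $1$ finishes the proof.
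\end{proof}

For the narrow part, normalize $M_{\sigma_*}=1$. Apply Lemma \ref{lem:ref} with $q=2+\frac4{j-1}=2+\frac2n$, $\rho=1$ and $\mu=|D_{\sigma_*}|^q$. With \eqref{bern}, it gives
\[
\int_{\bT^d}\sup_t|D_{\sigma_*}|^2\,dx\lesssim N^{4/q}\|D_{\sigma_*}\|_q^2\lessapprox N^{4/q}J^{d-2(d+2)/q}=(N^{2n}J^{m-n})^{\frac1{n+1}}.
\]
By \eqref{split} and Lemma \ref{lem:broad}, \eqref{goal} holds in case (b). This completes the proof of Proposition \ref{prop:rec}.

\subsection{Conclusion}\label{ss:end}
Let $1\le J\le N^{1/2}$. By subdividing the time interval, at a cost $\lessapprox1$, we may assume that $J$ is a power of $K$ with $K^3\le J\le N^{1/2}$. Define $J_0\le N^{1/2}$ and $s_0$ in the three cases by
\[
\begin{array}{lll}
\text{(a)}&J_0=N^{\frac{d+n}{d^2+d+n-1}},&s_0=\frac{d(d-1)}{d^2+d+n-1};\\[4pt]
\text{(b)}&J_0=N^{\frac{m+2n}{d(m+2)}},&s_0=\frac m{m+2};\\[4pt]
\text{(c)}&J_0=N^{\frac13},&s_0=\frac7{18}.
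\end{array}
\]
For $J\ge J_0$, Lemma \ref{lem:base} gives $\cC(J)\lessapprox N^{2s_0}$. For $J\le J_0$, we have $\cG(J)\le\cG(J_0)\lesssim N^{2s_0}$. In cases (a) and (c) the last step is an equality. In case (b) it is equivalent to the third inequality in \eqref{num}.

At most $r$ applications of Proposition \ref{prop:rec} bring any $J$ into the range $J\ge J_0$. The coefficient of $\cC(KJ)$ there does not depend on $K$, so
\[
\cC(J)\le C_rK^CN^{2s_0}=C_rN^{2s_0+C/(2r)} .
\]
Since $r$ is arbitrary, Lemma \ref{lem:red} gives Theorem \ref{thm:more} and the positive part of Theorem \ref{thm:main}. \qed

\section*{Appendix A: Localization in time}
We prove Lemma \ref{lem:red}. Such a localization goes back to Lee \cite{Lee}; the route through local smoothing is familiar from \cite{BGT}.

By a dyadic decomposition, it suffices to treat $\widehat f$ supported where $|\xi|\le N$ and $|\eta|\sim A$, or $|\eta|\lesssim1$ if $A=1$. There are $O(\log N)$ values of $A$. Let $u=e^{it\Delta}f$. For every Schwartz function $\chi(y)$,
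\[
\|\chi u\|_{L^2(\bR^n\times\bT^m\times[0,2])}\lesssim A^{-1/2}\|f\|_2 .
\]
For $A=1$ this follows from conservation of mass. Otherwise, split $f$ so that $\pm\eta_i\sim A$ for one $i$, and use Plancherel's theorem in all variables except $y_i$.

Take $\chi$ with spectrum in the unit ball and $|\chi|\ge1$ on $[0,1]^n$. The function $v=\chi u$ solves the equation with a forcing term $G$ that is a linear combination of $\nabla\chi\cdot\nabla_yu$ and $(\Delta\chi)u$. So $G$ has $L^2$ norm $\lesssim A^{1/2}\|f\|_2$ for $t\in[0,2]$. Both $v$ and $G$ have frequencies $|\eta|\lesssim A$ and $|k|\le N$.

Cover $[0,1]$ by disjoint intervals $I$ of length $c/A$, with $c$ small. A free solution is the integral over $\vartheta\in[0,1]^n\times\{0\}$ of the sums $Ea_\vartheta$, where $a_\vartheta$ is the restriction of the Fourier transform of its datum to $\vartheta+\bZ^d$. By Minkowski's inequality, the hypothesis (with $CN$ in place of $N$) therefore bounds the maximal function over $I$ of any free solution with these frequencies. Apply Duhamel's formula from a time $t'\in I$, and average over $t'$:
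\[
\Big\|\sup_{t\in I}|v|\Big\|_{L^2([0,1]^n\times\bT^m)}^2\lesssim_\varepsilon N^{2s_0+\varepsilon}\int_I\big(A\|v(t)\|_2^2+A^{-1}\|G(t)\|_2^2\big)\,dt .
\]
The sum over $I$ is $\lesssim_\varepsilon N^{2s_0+\varepsilon}\|f\|_2^2$, and the lemma follows. \qed

\section*{Appendix B: Examples showing the sharpness}
Let $m\ge2$ and $0\le s<\frac m{m+2}$. The failure of convergence on $\bT^m$ in this range is due to \cite{CGZ,GT}. We give a construction for completeness.

Let $\ell\equiv1\pmod4$ be a large prime, and write $\ell=|\varpi|^2$ with $\varpi\in\bZ[i]$. Write $m=2b+b'$ with $b'\in\{0,1\}$, and identify $\bZ^m$ with $\bZ[i]^b\times\bZ^{b'}$. Let $S$ act as multiplication by $\varpi^2$ on the first factor and by $\ell$ on the second. Then $Sv\cdot Sv'=\ell^2\,v\cdot v'$. Put $M=\lfloor c\ell^{2/m}\rfloor$ with $c$ small. We claim that some $k_0\in\bZ^m$ with $|k_0|\lesssim\ell$ satisfies
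\[
\ell^2\nmid2k_0\cdot Sv\qquad\text{whenever }0<|v|_\infty<2M .
\]

Choose $k_0$ at random modulo $\ell^2$. If $\ell\nmid Sv$, the condition fails at $v$ with probability $\ell^{-2}$, and there are $O(c^m\ell^2)$ such $v$. If $\ell\mid Sv$, it fails with probability $\ell^{-1}$, because $0<|Sv|<\ell^2$. In that case the Gaussian coordinates of $v$ are multiples of $\overline\varpi$, so the number of such $v$ is
\[
\lesssim M^{b'}(1+M/\sqrt\ell)^{2b}\lesssim1+c\ell .
\]
The total probability of failure is less than one. Adding an element of $S\bZ^m$ to $k_0$ does not affect the condition, so we can arrange $|k_0|\lesssim\ell$. This proves the claim.

Let $g(z)=\sum_{v\in[0,M)^m\cap\bZ^m}e((k_0+Sv)\cdot z)$. At the times $t=l/\ell^2$, $1\le l\le\ell^2$,
\[
|e^{it\Delta}g(z)|=\Big|\sum_ve\big(Sv\cdot z+2l\,k_0\cdot Sv/\ell^2\big)\Big| .
\]
By the claim, for every $z$ the mean square of this expression over $l$ is $M^m$. Its mean fourth power is the number of solutions of $v_1+v_2=v_3+v_4$, which is $\gtrsim M^{3m}$. Hence its maximum over $l$ is $\gtrsim M^m$. On the other hand, $\|g\|_{H^s}\lesssim M^{m/2}(\ell M)^s$. The ratio of the two is $\gtrsim\ell^{1-s(m+2)/m}$, which tends to infinity with $\ell$.

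Now choose $g_\nu$, $\nu=1,2,\dots$, inductively as multiples of $g(\nu z)$ with $\ell$ large. We obtain finite sets $\mathcal S_\nu\subset(0,\nu^{-2}]$ such that, for every $z$,
\[
\max_{t\in\mathcal S_\nu}|e^{it\Delta}g_\nu(z)|\ge\nu+\sum_{\nu'<\nu}\|\widehat{g_{\nu'}}\|_{\ell^1},\qquad
\|g_\nu\|_{H^s}\le2^{-\nu}\Big(1+\sum_{\nu'<\nu}\#\mathcal S_{\nu'}\Big)^{-1}.
\]
Then $g_\infty=\sum_\nu g_\nu$ lies in $H^s(\bT^m)$. The function $\max_{t\in\mathcal S_\nu}|e^{it\Delta}\sum_{\nu'>\nu}g_{\nu'}|$ has $L^2$ norm at most $2^{-\nu}$, so it tends to zero almost everywhere. Thus $\max_{t\in\mathcal S_\nu}|e^{it\Delta}g_\infty|\to\infty$ almost everywhere. The datum $f(y,z)=e^{-|y|^2}g_\infty(z)$ lies in $H^s(\bR^n\times\bT^m)$ and violates both \eqref{conv} and \eqref{max}. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
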